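\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathbf h}
\newcommand{\phb}{\phi_\beta}
\newcommand{\Tl}{\widetilde T}

\title[Purely periodic expansions]{Purely periodic expansions in Pisot bases
and the extreme values of the function $\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Pisot number $\beta$, let $\gamma(\beta)$ be the length of the longest
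initial segment of $[0,1)$ in which every rational number with denominator
coprime to the norm of $\beta$ has a purely periodic expansion. We list all
Pisot numbers with $\gamma(\beta)=1$; none has degree greater than two. In the
quadratic case we prove a formula conjectured by Hejda and Steiner and decide
exactly when $\gamma(\beta)=0$. We also show that the finiteness property (F)
is not necessary for $\gamma(\beta)>0$ among the units of any degree $d\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

The expansion of $x\in[0,1)$ in a real base $\beta>1$ is the sequence of digits
$\lfloor\beta T^{i}(x)\rfloor$, $i\geq0$, where
$T(x)=\beta x-\lfloor\beta x\rfloor$. When $\beta$ is a Pisot number, every
element of $\Q(\beta)\cap[0,1)$ has an ultimately periodic expansion, by
theorems of Bertrand~\cite{Ber77} and Schmidt~\cite{Sch80}. Pure periodicity
depends much more on the base. In an integer base, it holds for the fractions
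whose denominator is coprime to $\beta$. It holds for all rational numbers if
$\beta^2=a\beta+1$ with $a\geq1$~\cite{Sch80}, and for no non-zero rational
number if $\beta$ has a conjugate in $(0,1)$~\cite[Proposition~5]{Aki98}.
A geometric criterion is due to Ito and Rao~\cite{IR05} for units, and to
Berth\'e and Siegel~\cite{BS07} in general.

\begin{notation}
Throughout, $\beta$ is a Pisot number of degree $d$ and $N$ is the absolute
value of its norm. We write $\Z_{(N)}$ for the ring of rational numbers with
denominator coprime to $N$, and $\Pi_\beta$ for the set of periodic points of
$T$ in $[0,1)$.
\end{notation}

\begin{definition}[Function gamma, \cite{Aki98,ABBS08}]
$\gamma(\beta)=\sup\{v\in[0,1];\ \Z_{(N)}\cap[0,v)\subset\Pi_\beta\}$.
\end{definition}

Akiyama, Barat, Berth\'e and Siegel~\cite{ABBS08} computed the first values of
$\gamma$ at non-units, namely $\gamma(2+\sqrt7)=0$ and
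$\gamma(5+2\sqrt7)=(7-\sqrt7)/12$. Minervino and Steiner~\cite{MS14} then
treated the roots of $X^2-aX-b$ with $\gcd(a,b)=1$. Hejda and
Steiner~\cite{HS18} gave an algorithm for all quadratic bases and characterised
$\gamma(\beta)=1$ under the assumption $b\mid a$. In degree three, Adamczewski,
Frougny, Siegel and Steiner~\cite{AFSS10} obtained $\gamma(\beta)<1$ for the
units that are not totally real. Our first result settles the equation
$\gamma(\beta)=1$ with no assumption on the degree or on the norm.

\begin{theorem}\label{thm:one}
A Pisot number $\beta$ satisfies $\gamma(\beta)=1$ if and only if it is an
integer, or $\beta^2=a\beta+b$ for positive integers $a,b$ such that $b\mid a$
and either $a\geq b^2$ or $(a,b)\in\{(24,6),(30,6)\}$.
\end{theorem}

The sufficiency is known; the new part is that there is no other base.\\

The quadratic Pisot numbers without a conjugate in $(0,1)$ are given by
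$\beta^2=a\beta+b$ with $a\geq b\geq1$. For such a base, each $j\in\Z$ has a
unique \emph{$\beta$-adic expansion} $\h(j)=u_0u_1\cdots$, with digits in
$\{0,\dots,b-1\}$, such that $j-\sum_{i<n}u_i\beta^i\in\beta^n\Z[\beta]$ for
all $n$. Following~\cite{HS18}, we consider
\[
\mu=\inf\Big\{\sum_{i\geq0}u_i(a-\beta)^i;\ u_0u_1\cdots=\h(j),\ j\in\Z\Big\}.
\]
The first assertion below was conjectured in~\cite{HS18}. The other two
describe all quadratic zeros of $\gamma$ with a negative conjugate, a problem
which that paper left open.

\begin{theorem}\label{thm:quad}
Let $\beta>1$ satisfy $\beta^2=a\beta+b$ with $a\geq b\geq1$, and let
$g=\gcd(a,b)$.
\begin{enumerate}
\item One has $\gamma(\beta)=\max\{0,1+\mu\}$.
\item If $b\nmid a$, let $u$ be the least non-negative integer such that
$\gcd(a^2+b,ab)$ divides $au+b-g$. Then $\gamma(\beta)>0$ if and only if
\[
a>b(b-g)\qquad\text{or}\qquad u>1+(b-g)\Big(b-g-\frac ab\Big).
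\]
\item If $a=cb$ with $c\in\Z$, then $\gamma(\beta)>0$ if and only if $b<c^3+c$,
or $b=c^3+c$ and $c\leq4$.
\end{enumerate}
\end{theorem}

For square-free $b$ one has $u=0$, and the criterion in (2) is just
$a>b(b-g)$. The second alternative does occur: for $(a,b)=(267,18)$ we have
$b(b-g)=270$ and $u=5$.\\

We finally turn to the \emph{finiteness property}~(F) of Frougny and
Solomyak~\cite{FS92}, which asks that all elements of $\Z[1/\beta]\cap[0,1)$
have a finite expansion. It is proved in~\cite{ABBS08} that (F) forces the pure
periodicity of the elements of $\Z_{(N)}$ that are small both in the real and
in the $N$-adic sense. For units this is Akiyama's theorem that (F) implies
$\gamma(\beta)>0$~\cite{Aki98}, and the converse holds for units of degree two
and three~\cite{AFSS10}. We show that one may allow certain infinite
expansions, and that the converse fails in every higher degree. Say that
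$\beta$ has property (F$'$) if
\begin{itemize}
\item it has a negative conjugate $-\rho$ and a conjugate of modulus less than
$\rho$, and
\item the expansion of each element of $\Z[1/\beta]\cap[0,1)$ is finite or ends
in $(\lfloor\beta\rfloor\,0)^\infty$.
\end{itemize}

\begin{theorem}\label{thm:F}
\emph{(1)} If $\beta$ satisfies \emph{(F)} or \emph{(F$'$)}, there are
$\varepsilon>0$ and $D\geq0$ such that
$N^D\Z_{(N)}\cap[0,\varepsilon]\subset\Pi_\beta$.

\emph{(2)} For every $d\geq4$, infinitely many Pisot units of degree $d$
satisfy \emph{(F$'$)} but not \emph{(F)}. For all of them $\gamma(\beta)>0$.
\end{theorem}

Section~\ref{sec:tiles} sets up the geometric framework.
Section~\ref{sec:periodic} studies the rational numbers close to $1$ and to $0$
in arbitrary degree. Section~\ref{sec:quad} deals with quadratic bases and
completes the proofs of Theorems~\ref{thm:one} and~\ref{thm:quad}. The units of
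Theorem~\ref{thm:F}(2) are constructed in Section~\ref{sec:examples}.

\section{Beta-numeration and the natural extension}\label{sec:tiles}

\subsection{Complete representation space}
Assume $d\geq2$. Let $\K_\infty$ be the product of the Archimedean completions
of $\Q(\beta)$ other than the one given by $\Q(\beta)\subset\R$, and let $\K_f$
be the product of the completions at the primes dividing $\beta$. Let $\phb$ be
the diagonal embedding of $\Q(\beta)$ into $\K_\beta=\K_\infty\times\K_f$. The
powers of $\phb(\beta)$ tend to $0$ geometrically. We put
\[
\K=\R\times\K_\beta,\qquad \delta(x)=(x,\phb(x)),\qquad
\Lambda=\delta(\Z[1/\beta]),
\]
and let $\Q(\beta)$ act on $\K$ through $\delta$. The subgroup $\Lambda$ is
discrete and $\K/\Lambda$ is compact~\cite[Section~5]{MS14}.

\subsection{Pasts and tiling}
\begin{definition}[Past]
A \emph{past} of $x\in[0,1]$ is a sequence $(w_k)_{k\geq0}$ of non-negative
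integers such that $x_k=\beta^{-k}(x+\sum_{i<k}w_i\beta^i)\leq1$ for all $k$.
We denote by $\Y$ the set of points
\[
\Big(x,\,-\sum_{k\geq0}w_k\phb(\beta)^k\Big)\in\K,
\]
where $x\in[0,1]$ and $(w_k)$ is a past of $x$. The subset obtained by
requiring $x_k<1$ for all $k\geq0$ is denoted by $\X$.
\end{definition}

Since $w_k=\beta x_{k+1}-x_k\leq\lfloor\beta\rfloor$, the set $\Y$ is compact.
The set $\X$ is the natural extension domain of~\cite{MS14}. If
$x\in\Pi_\beta$, its period read backwards is a past for which the $x_k$ run
through the orbit of $x$. Letting $k\to\infty$ in
$\phb(x+\sum_{i<k}w_i\beta^i)=\phb(\beta^kx_k)$ gives
\begin{equation}\label{eq:per}
-\phb(x)=\sum_{k\geq0}w_k\phb(\beta)^k,\qquad\text{hence}\qquad\delta(x)\in\X.
\end{equation}
This is the easy half of the criterion of~\cite{IR05,BS07}.

Barge~\cite{Bar18} proved that every Pisot number has the weak finiteness
property~(W). By \cite[Theorem~4]{MS14}, this is equivalent to the following
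statement.

\begin{theorem}[\cite{Bar18,MS14}]\label{thm:tiling}
Almost every point of $\K$, for the Haar measure, lies in exactly one of the
sets $\overline\X+\ell$, $\ell\in\Lambda$.
\end{theorem}

\begin{lemma}\label{lem:B}
The set $\mathcal B$ of points lying in $\Y+\ell$ for at least two
$\ell\in\Lambda$ is closed, $\Lambda$-invariant and different from $\K$.
\end{lemma}

\begin{proof}
It is a locally finite union of compact sets. If $x_k=1$ for some $k$, then
$x\in\Z[\beta]$. Hence $\Y\setminus\X$ is a null set, and so is $\mathcal B$ by
Theorem~\ref{thm:tiling}.
\end{proof}

\begin{lemma}\label{lem:back}
The set $\F=\{y\in\Z[1/\beta];\ \delta(y)\in\Y\}\subset[0,1]$ is finite. There
is a neighbourhood $U$ of $0$ in $\K$ with the following property. Let
$y\in\Z[1/\beta]$ and $v\in\K$, let $\delta(y)+v$ be a point of $\Y$ given by a
past $(w_k)$, and put $y_k=\beta^{-k}(y+\sum_{i<k}w_i\beta^i)$. Then
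$\delta(y_k)+\beta^{-k}v\in\Y$ for all $k$, and $y_k\in\F$ whenever
$\beta^{-k}v\in U$.
\end{lemma}

\begin{proof}
The point $\delta(y_k)+\beta^{-k}v$ is the point of $\Y$ given by the shifted
past $(w_{k+i})_{i\geq0}$. As $\Y$ is compact and $\Lambda$ is discrete, $\F$
is finite and the closed set $\bigcup_{y\in\Z[1/\beta]\setminus\F}(\Y-\delta(y))$
does not contain $0$. Take its complement for $U$.
\end{proof}

\section{Purely periodic expansions}\label{sec:periodic}

\subsection{Rational numbers close to $1$}
We magnify $\Y$ around $\delta(1)$, as is done for the spiral points
of~\cite{AFSS10}. If $\gamma(\beta)=1$, this produces a half-line in
$\mathcal B$. Such a half-line is dense modulo $\Lambda$, an obstruction in the
spirit of Bowen's theorem on Markov partitions~\cite{Bow78}. We need a known
fact on conjugates, see~\cite{Smy75}.

\begin{lemma}\label{lem:smyth}
Let $\lambda$ be a conjugate of $\beta$ of minimal modulus. Every conjugate
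other than $\lambda$ and $\bar\lambda$ has larger modulus. If
$\lambda\notin\R$, then $|\lambda|/\lambda$ is not a root of unity.
\end{lemma}

\begin{proof}
Apply an automorphism of the Galois closure that sends $\lambda$ to $\beta$.
A relation $\lambda\bar\lambda=\nu\bar\nu$ with
$\nu\notin\{\lambda,\bar\lambda\}$ becomes $\beta\lambda'=\nu'\nu''$ with
$|\nu'|,|\nu''|<1$, whereas $|\beta\lambda'|\geq N\geq1$. A relation
$\lambda^k=\bar\lambda^k$ with $\lambda\neq\bar\lambda$ becomes
$\beta^k=(\lambda')^k$ with $|\lambda'|<1$. Both are impossible.
\end{proof}

\begin{proposition}\label{prop:high}
If $d\geq3$, then $\gamma(\beta)<1$.
\end{proposition}

\begin{proof}
Suppose that $\gamma(\beta)=1$. For $s\in[0,1]$, let $v(s)\in\K$ have all its
Archimedean coordinates equal to $s$ and its $\K_f$-component equal to $0$.
Choose $r_k\in N^k\Z_{(N)}\cap(0,1)$ tending to $s$ in $\R$. Then
$\delta(r_k)\to v(s)$ and $1-r_k\in\Pi_\beta$. By~\eqref{eq:per} and
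compactness,
\begin{equation}\label{eq:segment}
\delta(1)-v(s)\in\Y\qquad(0\leq s\leq1).
\end{equation}

\emph{The orbit of $1$.} Let $\Tl(y)=\beta y-\lceil\beta y\rceil+1$, a map of
$(0,1]$ into itself, and let $\F^+=\F\setminus\{0\}$. Putting the digit
$\lceil\beta y\rceil-1$ in front of a past of $y$ shows that
$\Tl(\F^+)\subset\F^+$. By Lemma~\ref{lem:back} with $v=0$, each $y\in\F^+$ has
a preimage $y_1\in\F^+$. Thus $\Tl$ permutes $\F^+$, which contains $1$
by~\eqref{eq:segment}. Let $e_k\in\F^+$ be defined by $\Tl^k(e_k)=1$, and let
$n$ be the least period of $(e_k)$. The relation $\Tl^n(1)=1$ is a monic
equation of degree $n$ for $\beta$. Hence $n\geq d\geq3$ and $e_0\neq e_2$.

\emph{Magnification.} Take $\lambda$ as in Lemma~\ref{lem:smyth}, and let
$\iota\colon\K_\lambda\to\K$ be the inclusion of the corresponding factor, which
is $\R$ or $\C$. Put $H=[0,\infty)$ in the first case and $H=\C$ in the second.
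Choose $\eta\in(0,1)$ such that $U$ contains all points with $\K_f$-component
$0$ and Archimedean coordinates of modulus at most $\eta$.

Let $0\leq t\leq\eta$ and $s=t|\lambda|^k$. Then $-\beta^{-j}v(s)\in U$ for
$0\leq j\leq k$. Lemma~\ref{lem:back} applied to~\eqref{eq:segment} gives
$y_0=1,y_1,\dots,y_k\in\F^+$ with $\Tl(y_{j+1})=y_j$. Therefore $y_k=e_k$ and
\[
\delta(e_k)-\beta^{-k}v(t|\lambda|^k)\in\Y .
\]
By Lemma~\ref{lem:smyth}, $\beta^{-k}v(t|\lambda|^k)=\iota(t\omega^k)+o(1)$ as
$k\to\infty$, where $\omega=|\lambda|/\lambda$. In each of the progressions
$k\equiv0$ and $k\equiv2\pmod{2n}$, the limit points of $\omega^k$ are the
elements of $H$ of modulus one. Since $\Y$ is closed,
\[
\delta(e_0)-\iota(\zeta)\in\Y\quad\text{and}\quad
\delta(e_2)-\iota(\zeta)\in\Y\qquad(\zeta\in H,\ |\zeta|\leq\eta).
\]

\emph{Conclusion.} Apply Lemma~\ref{lem:back} to these two points, with index
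$2j$. We get $y,y'\in\Z[1/\beta]$ such that
$\delta(y)-\iota(\lambda^{-2j}\zeta)$ and $\delta(y')-\iota(\lambda^{-2j}\zeta)$
lie in $\Y$. The first coordinate of $\iota(\zeta)$ is zero, so all the
intermediate numbers $y_k$ lie in $(0,1]$. Thus $\Tl^{2j}(y)=e_0$ and
$\Tl^{2j}(y')=e_2$, whence $y\neq y'$ and
$-\iota(\lambda^{-2j}\zeta)\in\mathcal B$. As $j$ and $\zeta$ are arbitrary,
$-\iota(H)\subset\mathcal B$.

A closed subsemigroup of the compact group $\K/\Lambda$ is a subgroup, so
$\iota(\K_\lambda)+\Lambda\subset\mathcal B$. Let $\mathfrak O$ be the ring of
integers of $\Q(\beta)$. By strong approximation, $\mathfrak O[1/\beta]$ is
dense in the product of the factors of $\K$ other than $\K_\lambda$. So is
$\Z[1/\beta]$, which contains a non-zero integer multiple of this ring. Hence
$\mathcal B=\K$, contrary to Lemma~\ref{lem:B}.
\end{proof}

\subsection{Rational numbers close to $0$}
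\begin{proof}[Proof of Theorem~\ref{thm:F}(1)]
We may assume $d\geq2$. Choose $\varepsilon<1$ and $D$ such that
$\beta^{-k}\delta(x)\in U$ for all $k\leq\#\F$ and all
$x\in N^D\Z_{(N)}\cap(0,\varepsilon]$. Let $x$ be such a number, with
denominator $q$. Then $\beta$ is invertible in $\Z[\beta]/q\Z[\beta]$, and
$T^n(x)\equiv\beta^nx\pmod{\Z[\beta]}$. Taking for $n$ a large multiple of the
order of $\beta$ modulo $q$, we find $y\in\Z[\beta]$ with
$x+y=T^n(x)\in\Pi_\beta$. It suffices to prove that $y=0$.

Let $(w_k)$ be the periodic past of $x+y$. By~\eqref{eq:per} and
Lemma~\ref{lem:back}, $y_k\in\F$ for $0\leq k\leq\#\F$. Moreover
$y_k<y_k+\beta^{-k}x<1$, so $T(y_{k+1})=y_k$ in this range. Two of these
numbers coincide, hence $y\in\Pi_\beta$. Under (F) this gives $y=0$.

Assume (F$'$) and $y\neq0$. The periodic past $(v_k)$ of $y$ then takes the
values $0$ and $t=\lfloor\beta\rfloor$ alternately. Let $\lambda$ be a
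conjugate with $|\lambda|<\rho$. Subtracting the identities~\eqref{eq:per} for
$x+y$ and for $y$, we obtain
\[
-x=\sum_{k\geq0}(w_k-v_k)(-\rho)^k=\sum_{k\geq0}(w_k-v_k)\lambda^k.
\]
Since $0\leq w_k\leq t$, the non-zero terms of the first series all have the
same sign. If $j$ is the least index with $w_j\neq v_j$, it follows that
\[
\rho^j\leq x\leq\frac{t|\lambda|^j}{1-|\lambda|}.
\]
Hence $j\leq j_0$ for some $j_0$ depending only on $\beta$, and
$x\geq\rho^{j_0}$. This cannot happen if $\varepsilon<\rho^{j_0}$.
\end{proof}

\section{Quadratic Pisot numbers}\label{sec:quad}

In this section $\beta^2=a\beta+b$ with $a\geq b\geq1$, and $g=\gcd(a,b)$. We
rely on the following results, which are taken from
\cite[Theorems~1--3 and the examples]{HS18} and \cite[Theorem~6]{MS14}.

\begin{theorem}[\cite{HS18,MS14}]\label{thm:HS}\leavevmode
\begin{enumerate}
\item One has $\gamma(\beta)\leq\max\{0,1+\mu\}$, with equality if
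$a>\frac{1+\sqrt5}2\,b$, if $a=b$, or if $g=1$.
\item If $b\mid a$, then $\gamma(\beta)=1$ if and only if $a\geq b^2$ or
$(a,b)\in\{(24,6),(30,6)\}$.
\item If $a=b$, then $\gamma(\beta)>0$ if and only if $b\leq2$.
\item If $g=1$, then $\gamma(\beta)>0$ if and only if $a>b(b-1)$.
\end{enumerate}
\end{theorem}

\subsection{Beta-adic expansions of integers}
Let $b\geq2$ from now on, and put $x=\beta/b$. Then
\[
x=\frac ab+\frac1{bx}>1,\qquad a-\beta=-\frac1x .
\]
For a finite or infinite word $w=u_0u_1\cdots$ we write
$V(w)=\sum_iu_i(-x)^{-i}$. A finite word is \emph{good} if it is a prefix of
some $\h(j)$. Let $G_0=0$, $G_1=1$ and $G_{n+2}=aG_{n+1}+bG_n$, and put
\[
D_n=\gcd(G_n,G_{n+1}),\qquad\kappa_n=D_{n+1}/D_n .
\]
Thus $D_0=D_1=1$, $D_2=g$ and $D_3=\gcd(a^2+b,ab)$.

\begin{lemma}\label{lem:good}
A word $u_0\cdots u_{n-1}$ on $\{0,\dots,b-1\}$ is good if and only if $D_n$
divides $\sum_{i<n}u_iG_i$. The digits $u_n$ that extend a good word of length
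$n$ form one residue class modulo $\kappa_n$. Moreover
$\kappa_n=\gcd(G_{n+1}/D_n,b)$, and $\kappa_n=b$ implies $\kappa_{n+1}=1$.
\end{lemma}

\begin{proof}
The word is good if and only if $\sum u_i\beta^i\in\Z+\beta^n\Z[\beta]$. In the
basis $(1,\beta)$ the second coordinate of $\beta^i$ is $G_i$. Therefore
$\Z+\beta^n\Z[\beta]=\Z+D_n\beta\Z$, which proves the first assertion.

Next, $D_{n+1}=\gcd(G_{n+1},bG_n)$, and $G_n/D_n$ is coprime to $G_{n+1}/D_n$.
This gives the formula for $\kappa_n$ and shows that $G_n/D_n$ is invertible
modulo $\kappa_n$, whence the second assertion.

Suppose that $\kappa_n=b$ and that a prime $p$ divides $\kappa_{n+1}$. Then
$p\mid b$. Also $p\mid a$, because $G_{n+2}\equiv a^{n+1}\pmod p$. From
$G_{n+2}/D_{n+1}=aG_{n+1}/D_{n+1}+G_n/D_n$ we get $p\mid G_n/D_n$, which is
absurd since $p\mid\kappa_n$.
\end{proof}

The next lemma extends an estimate obtained in~\cite[Section~4]{HS18} for
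$b\mid a$.

\begin{lemma}\label{lem:upper}
Let $w$ be a good word of length $n$. Then $\mu\leq V(w)$ if $n$ is odd, and
$\mu\leq V(w)+\frac{b-1}{x^{n-1}(x+1)}$ if $n$ is even.
\end{lemma}

\begin{proof}
Put $\alpha=1/x$ and $S=(b+\alpha)/(1-\alpha^2)$. By Lemma~\ref{lem:good}, the
sequence $(\kappa_i)_{i\geq n}$ splits into blocks $(b,1)$ and single terms not
exceeding $b/2$. Since $b+\alpha+\alpha^2S=S$ and $b/2+\alpha S\leq S$, we have
$\sum_{i\geq0}\kappa_{n+i}\alpha^i\leq S$.

Extend $w$ indefinitely through good words, choosing $u_i\leq\kappa_i-1$ for
even $i$ and $u_i\geq b-\kappa_i$ for odd $i$. The resulting word is a limit of
words $\h(j)$, so its value is at least $\mu$. The new digits contribute at
most $\alpha^n(S-S)=0$ if $n$ is odd. If $n$ is even, they contribute at most
$\alpha^n\big(S-\frac{1+b\alpha}{1-\alpha^2}\big)=\alpha^n\frac{b-1}{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
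Integer bases are classical, and $d\geq3$ is excluded by
Proposition~\ref{prop:high}. A quadratic base with a positive conjugate has
$\gamma(\beta)=0$. By Theorem~\ref{thm:HS}(2), only the case $b\nmid a$
remains. Then $g\leq b/2$, and the word $0\,(b-g)$ is good.
Lemma~\ref{lem:upper} gives
\[
x\mu\leq-(b-g)+\frac{b-1}{x+1}<0,
\]
so that $\gamma(\beta)<1$ by Theorem~\ref{thm:HS}(1).
\end{proof}

\subsection{The case where $b$ does not divide $a$}
If $g=1$, then $u=0$ and Theorem~\ref{thm:quad} follows from
Theorem~\ref{thm:HS}. We therefore assume $g\geq2$ and put
\[
q=b/g\geq2,\qquad B=b-g=g(q-1).
\]
By Lemma~\ref{lem:good}, the digit $u_1$ of a good word is a multiple of $g$,
so that $u_1\leq B$. When $u_1=B$, the least possible value of $u_2$ is the
integer $u$ of Theorem~\ref{thm:quad}.

\begin{proposition}\label{prop:large}
If $a>bB$, then $\mu>-1$ and $a>2b$.
\end{proposition}

\begin{proof}
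We have $a\geq bB+g$ and $B\geq q\geq2$. Hence $x-B\geq(g+1/x)/b$ and
$x>B+1/q$, which gives $x-1/x>B$ and $x^2>B^2+g$. Consequently
\[
b(x-B)(x^2-1)>gB^2+g^2-g+B=b(b-1)+(g-1)B(B-2)\geq b(b-1).
\]
Bounding the digits of odd index from above, we obtain
$x(1+\mu)\geq x-B-\frac{b-1}{x^2-1}>0$.
\end{proof}

\begin{notation}
For the rest of this subsection, $b<a<bB$. We write
\[
\sigma=B-\frac ab=\frac sq,\qquad \tau=B-x=\sigma-\frac1{bx}>0,\qquad
\theta=u-\sigma B,
\]
\[
e=\gcd(g,q),\qquad g=eg_0,\qquad q=eq_0,\qquad r=\gcd(g_0s^2+q_0,e).
\]
\end{notation}

Here $s$ is a positive integer coprime to $q$, we have $a/g\equiv-s\pmod b$,
and $1/q\leq\sigma\leq B-1-1/q$. We must prove that $\mu>-1$ exactly when
$\theta>1$. Since $\theta=u-sg+sg_0/q_0$, the number $\theta$ lies in
$q_0^{-1}\Z$, and it is an integer only if $q_0=1$.

Lemma~\ref{lem:good} gives $\kappa_2=\gcd(gs^2+q,b)=er$, because $g_0s^2+q_0$
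is coprime to $g_0q_0$. In particular $\gcd(r,q_0)=1$, and
\begin{equation}\label{eq:u}
0\leq u<er,\qquad su\equiv q-1\pmod{er}.
\end{equation}
From $G_4=a(a^2+2b)$ we get
$G_4/D_3\equiv-(g/r)s(g_0s^2+2q_0)\pmod b$. As $b=(g/r)\,r^2q_0\,(e/r)$ and
$g_0s^2+2q_0$ is coprime to $rq_0$, it follows that
\begin{equation}\label{eq:k3}
\kappa_3=\frac gr\gcd\Big(g_0s^2+2q_0,\frac er\Big)\leq\frac b{q_0r^2}.
\end{equation}
We shall also use the identities
\begin{equation}\label{eq:id}
x^2\big(1+V(0Bu)\big)=u-\tau x=\theta+\tau^2+\frac B{bx}.
\end{equation}

\begin{lemma}\label{lem:tests}
Each of the following conditions implies $\mu\leq-1$:
\[
\mathrm{(A)}\ \ u\leq\tau x;\qquad
\mathrm{(A')}\ \ u+\frac1b\leq\sigma(B-\sigma);\qquad
\mathrm{(B)}\ \ \theta+\tau^2+\frac{\kappa_3}x\leq1.
\]
\end{lemma}

\begin{proof}
For (A), apply Lemma~\ref{lem:upper} to $0Bu$. Condition (A$'$) implies (A),
since $\tau x=\sigma x-1/b$ and $x>B-\sigma$. For (B), extend $0Bu$ by a digit
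$u_3\geq b-\kappa_3$. Lemma~\ref{lem:upper} and~\eqref{eq:id} give
\begin{equation}\label{eq:four}
x^3(1+\mu)\leq x(\theta+\tau^2)+\frac Bb-u_3+\frac{b-1}{x+1}.
\end{equation}
Under (B), the right-hand side is at most $\frac{b-1}{x+1}-(b-1-x)$. This is
not positive, because $b-1-x=g+\tau-1\geq1$.
\end{proof}

\begin{proposition}\label{prop:zero}
If $\theta\leq1$, then $\mu\leq-1$.
\end{proposition}

\begin{proof}
\emph{Case 1: $q_0\geq2$ and $r=1$.} Here $u\leq e-1$ and $b\geq4$, so (A$'$)
holds:
\[
\sigma(B-\sigma)\geq\frac1q\Big(B-\frac1q\Big)
=g_0\Big(e-\frac1{q_0}\Big)-\frac1{q^2}\geq e-\frac34\geq u+\frac1b.
\]

\emph{Case 2: $q_0\geq2$ and $r\geq2$.} Since $r$ and $q_0$ are coprime,
$q\geq6$, $b\geq12$ and $B\geq5b/6$. We may assume that (A) fails, so that
$\tau x<e^2\leq b/q_0\leq b/2$. If $\tau\geq1$, then
$\tau x\geq\tau+x-1=B-1\geq3b/4$, a contradiction. Hence $\tau<1$, and we
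obtain successively $x>3b/4$, $\tau<2/3$, $x>7b/9$ and $\tau<9/(7q_0)$.
By~\eqref{eq:k3},
\[
q_0\Big(\tau^2+\frac{\kappa_3}x\Big)<\frac{81}{49q_0}+\frac9{7r^2}<1,
\]
where we used that $q_0\geq3$ or $r\geq3$. As $\theta\leq1-1/q_0$, (B) holds.

\smallskip
In the remaining cases $q_0=1$. Then $e=q$, $b=g_0q^2$, $u<qr$ and
$\theta=u-sg_0(q-1)\in\Z$.

\emph{Case 3: $q_0=1$ and $\theta\leq-1$.} We check (A$'$). If $s<q$, then
\[
u+\frac1b-\sigma(B-\sigma)=\theta+\sigma^2+\frac1b
\leq-1+\Big(1-\frac1q\Big)^2+\frac1{q^2}<0.
\]
If $s>q$, both $\sigma$ and $B-\sigma$ are at least $1+1/q$, and therefore
\[
\sigma(B-\sigma)\geq g_0(q^2-1)-(1+1/q)^2.
\]
This suffices if $g_0\geq2$, as $u\leq q^2-1$. Let $g_0=1$. Then $q\geq3$,
because $B>2$. If $r<q$, the same bound suffices, as $u\leq q^2/2-1$. If $r=q$,
then $q$ divides $s^2+1$ and $(a/g)^2+1$. Thus $q\geq5$, and neither $s$ nor
$a/g$ equals $q+1$. Both $\sigma$ and $B-\sigma$ are then at least $1+2/q$, so
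$\sigma(B-\sigma)\geq(q+2)(q-1)-(1+2/q)^2>q^2$.

\emph{Case 4: $q_0=1$, $\theta\in\{0,1\}$ and $s\geq2$.} We show that this
cannot occur. By~\eqref{eq:u},
\[
sg_0(q-1)\leq qr-1-\theta,\qquad s\theta\equiv(q-1)(1-g_0s^2)\pmod{qr}.
\]
In particular $s\theta\equiv-2\pmod r$. If $\theta=0$, then $r\leq2$, and the
inequality excludes $r=1$. So $q$ is even and $s\geq3$. The inequality now
forces $(q,g_0,s)=(2,1,3)$, contrary to $\sigma<B-1$. If $\theta=1$, then
$s\equiv-2\pmod r$ and $r\mid4g_0+1$. The inequality and $r\leq q$ give
$sg_0\leq r$. Hence $s=r-2$ and $r\geq5$, which forces $g_0=1$, $r=5$ and
$s=3$. The congruence becomes $5q\mid8q-5$, and this has no solution.

\emph{Case 5: $q_0=1$, $\theta\in\{0,1\}$ and $s=1$.} Now $u=q-1$
by~\eqref{eq:u}, so $\theta=(1-g_0)(q-1)$. Thus $g_0=1$ and $\theta=0$. We have
$r=\gcd(2,q)$, $\tau<1/q$, $x>q^2-q-1/q$ and $\kappa_3=(q/r)\gcd(3,q/r)$. For
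$q=2$ and $q=4$ this gives $\kappa_3=1$ and $\kappa_3=2$, and for $q\geq5$ it
gives $\kappa_3/x<15/19$. In all these cases (B) holds. If $q=3$, then
$(a,b)=(51,9)$ and $5.6<x<5.7$. The word $0\,6\,2\,3$ is good, as $D_4=81$
divides $6+2\cdot51+3\cdot2610$. With $u_3=3$, the right-hand side
of~\eqref{eq:four} is less than $5.7/9+2/3-3+8/6.6<0$.
\end{proof}

\begin{proposition}\label{prop:pos}
If $\theta>1$, then $\mu>-1$ and $a>2b$.
\end{proposition}

\begin{proof}
We have $\theta\geq1+1/q_0$ and $u\geq2$, so $e\geq2$. If $q=2$, then $u\leq3$
and $\theta=u-sg_0$; this forces $s=1$, and then $u=1$ by~\eqref{eq:u}, a
contradiction. Hence $q\geq3$ and $B\geq\max\{4,e(e-1)\}$. From
$\sigma B<u-1\leq e^2-2$ we get $\tau<\sigma<7/6$, and $\tau<1$ if $e=2$. In
particular $x>a/b>17/6$.

We claim that
\[
(q_0+1)\tau<g(q-1-q_0)+q_0-1.
\]
Indeed, the right-hand side is at least $7q_0-4$ if $e\geq3$. If $e=2$, then
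$q_0\geq2$ and it is at least $3(q_0-1)$. The claim is equivalent to
$q_0(g+\tau-1)<x-1$. Since $g+\tau-1\geq1$, we deduce that
\[
R:=\frac{(b-1)x}{x^2-1}=1+\frac{(g+\tau-1)x+1}{x^2-1}
\leq1+\frac{g+\tau-1}{x-1}<1+\frac1{q_0}\leq\theta.
\]
Let $w=u_0u_1\cdots=\h(j)$. If $u_1=B$, then $u_2\geq u$, and~\eqref{eq:id}
gives $x^2(1+V(w))\geq\theta-R>0$. Otherwise $u_1\leq B-g$ and
$x(1+V(w))\geq g-\tau-R/x>5/6-12/17>0$. These bounds do not depend on $j$.
\end{proof}

\subsection{The case where $b$ divides $a$}
\begin{proposition}\label{prop:div}
Let $a=cb$ with $b,c\geq2$. Then $\mu>-1$ if and only if $b<c^3+c$, or
$b=c^3+c$ and $c\leq4$.
\end{proposition}

\begin{proof}
By induction, $b^k\mid G_{2k}$ and $G_{2k+1}\equiv b^k\pmod{b^{k+1}}$. Since
all $\kappa_n$ divide $b$, we get $D_{2k}=D_{2k+1}=b^k$. So any digit may be
chosen at an even position. Computing $G_1,\dots,G_7$ modulo $b^4$, we see that
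$u_0\cdots u_7$ is good if and only if
\begin{equation}\label{eq:eight}
b^4\mid u_1+b(cu_2+u_3)+b^2(c^2u_3+2cu_4+u_5)+b^3(c^3u_4+3c^2u_5+3cu_6+u_7).
\end{equation}
Let $w=u_0u_1\cdots=\h(j)$. Then $u_1=0$ and $u_3\equiv-cu_2\pmod b$. Thus
$u_3-cu_2$ vanishes if $u_2=0$, and is at most $\max\{0,b-2cu_2\}$ otherwise.
As $x>c$,
\begin{equation}\label{eq:low}
x^3(1+V(w))\geq c^3-(u_3-cu_2)-\frac{b-1}{c^2-1}.
\end{equation}
For $b<c^3+c$ this is at least $c+1-\frac{c^3+c-2}{c^2-1}=1-\frac2{c+1}>0$, so
$\mu>-1$.

Assume now $b\geq c^3+c$. If $u_2=1$, then~\eqref{eq:eight} gives $u_3=b-c$ and
$u_5\equiv c^3-1-2cu_4\pmod b$. In particular
$w^*=0\,0\,1\,(b-c)\,0\,(c^3-1)$ is good, and
\[
W:=x^5(1+V(w^*))=E+1-(b-c^3-c)x^2,\qquad E=(x^3-c^3)(x^2+1).
\]
We have $c<x<c+1/20$, and $x^3-c^3=(x^2+cx+c^2)/(bx)$ lies between $3c/b$ and
$3x/b$. Hence $x^3+x<c^3+c+1$ and
\[
3(c^3+c)/b<E<3(c^3+c+1)/b.
\]
If $b>c^3+c$, then $W<4-x^2<0$. Lemma~\ref{lem:upper} applied to $w^*0$ gives
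$\mu<-1$.

There remains $b=c^3+c$, where $4<W<4+3/b$. As $c^5\equiv c\pmod b$, the good
extensions $w^*u_6u_7$ are given by
\begin{equation}\label{eq:u7}
u_7\equiv2c^2-3c-3cu_6\pmod b.
\end{equation}
For $c\geq5$, take $u_6=\lfloor2c/3\rfloor$. Then $u_7=120$ if $c=5$, and
$u_7\geq c^3-2c$ in general. Since $x^2<c^2+2/b$, we get $u_7/x^2>4.7$.
Lemma~\ref{lem:upper} applied to $w^*u_6u_70$ gives
\[
x^5(1+\mu)\leq W+u_6/x-u_7/x^2<4.03+0.67-4.7=0.
\]

For $c=2,3,4$, the number $L=(b-1)/(c^2-1)$ equals $3$, $29/8$, $67/15$
respectively. If $u_2\neq1$, then~\eqref{eq:low} is at least $3c-L>0$. If
$u_2=1$, then
\[
x^5(1+V(w))\geq4+(c^3-1-u_5+xu_4)+u_6/x-L.
\]
The bracket is $0$ if $u_4=0$. It is at least $c$ otherwise, because
$u_5=c^3-1-2c$ when $u_4=1$, and $u_5<b$ always. So we have a positive lower
bound unless $c=4$, $u_4=0$ and $u_6\leq1$; note that $2/x>7/15$ for $c=4$. In
this last case $u_7\leq20$ by~\eqref{eq:u7}, and
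$x^5(1+V(w))\geq4-20/16-L/16>0$. Hence $\mu>-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
The cases $g=1$ and $a=b$ are contained in Theorem~\ref{thm:HS}. In all other
cases, Propositions~\ref{prop:large}, \ref{prop:zero}, \ref{prop:pos}
and~\ref{prop:div} show that $\mu>-1$ is equivalent to the stated criterion,
and that it implies $a\geq2b$. By Theorem~\ref{thm:HS}(1), we have
$\gamma(\beta)=1+\mu$ when $\mu>-1$, and $\gamma(\beta)=0$ when $\mu\leq-1$.
\end{proof}

\section{Two families of units}\label{sec:examples}

Fix $d\geq4$. For a large integer $M$, let
\[
P=\begin{cases}
X^d-aX^{d-1}+X^{d-3}-1,\quad a=M,&\text{if $d$ is even,}\\
X^d-aX^{d-1}+(M-1)X^{d-2}+2X^{d-3}-MX-1,\quad a=M^2,&\text{if $d$ is odd.}
\end{cases}
\]
The simplest instance is $X^4-MX^3+X-1$. Put $t=a-1$. In both cases
\begin{equation}\label{eq:values}
P(0)=-1,\qquad P(1)=-t,\qquad P(-1)=(-1)^dt.
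\end{equation}
By Rouch\'e's theorem, $P$ has $d-1$ roots in the open unit disc. It is
therefore the minimal polynomial of a Pisot unit $\beta$, and $\beta>a-d$.
Theorem~\ref{thm:F}(2) follows from the first part of that theorem and from the
two lemmas below. Indeed, they give (F$'$) and exclude (F), since every orbit
in $\Z[1/\beta]\cap[0,1)=\Z[\beta]\cap[0,1)$ is ultimately periodic.

\begin{lemma}
For large $M$, the non-zero elements of $\Pi_\beta\cap\Z[\beta]$ are the two
numbers with expansions $(t\,0)^\infty$ and $(0\,t)^\infty$, and
$t=\lfloor\beta\rfloor$.
\end{lemma}

\begin{proof}
We use the coordinates of shift radix systems~\cite{ABBPT05}. Write
$P=(X-\beta)\sum_{j=0}^{d-1}c_jX^{d-1-j}$. Then $c_0=1,c_1,\dots,c_{d-1}$ is a
basis of $\Z[\beta]$, and $\beta c_{j-1}\equiv c_j\pmod\Z$, where $c_d=0$. For
even $d$,
\[
c_j=\beta^{j-d}\quad(3\leq j<d),\qquad c_2=(c_3-1)/\beta,\qquad c_1=c_2/\beta.
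\]
For odd $d$ we have $c_{d-1}=1/\beta$ and
\[
c_j=(M+1/\beta)\beta^{j-d+1}\quad(3\leq j\leq d-2),\qquad
c_2=\frac{c_3-2}\beta,\qquad c_1=\frac{c_2+1-M}\beta.
\]
For large $M$, we thus have $c_1,c_2<0$, $c_j>0$ for $j\geq3$, and
$\sum_{j\geq1}|c_j|<1/2$. As $\beta=a+c_1$, we get $\lfloor\beta\rfloor=t$ and
$\beta-1/\beta>t$.

By~\eqref{eq:values}, $X^2-1$ divides $P+tX^{d-1}$. Hence
$y^*=t\beta/(\beta^2-1)$ lies in $\Z[\beta]\cap(0,1)$. From
$\beta y^*=t+y^*/\beta$ we see that $y^*$ and $y^*/\beta$ have the two stated
expansions. It remains to show that there are at most two non-zero periodic
points in $\Z[\beta]$.

Let $y$ be one. There is a periodic sequence of integers $(k_n)_{n\in\Z}$ such
that
\[
T^n(y)=k_n+S_n\quad(n\geq0),\qquad S_n=\sum_{j=1}^{d-1}c_jk_{n-j},\qquad
k_n=-\lfloor S_n\rfloor.
\]
Then $\max|k_n|<\frac12\max|k_n|+1$, so $|k_n|\leq1$ and $|S_n|<1/2$. Thus
$k_n=1$ if $S_n<0$, and $k_n=0$ otherwise. Two consecutive zeros would be
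followed by zeros only, so they do not occur. The sequence is not constantly
$1$ either, since $\sum_{j\geq1}c_j=t/(\beta-1)-1>0$. We claim that $k_{n-2}=0$
and $k_{n-1}=1$ imply $k_n=0$. This shows that $(k_n)$ alternates, which leaves
two possibilities for $y$.

If $d$ is even, one of $k_{n-d+2}$, $k_{n-d+1}$ equals $1$; for $d=4$ it is the
latter. Hence $S_n\geq c_1+\beta^{-2}=c_3\beta^{-2}>0$, as claimed.

Let $d$ be odd. Then $c_{d-2}+c_1>0$ and $c_{d-2}+c_2>0$. If $k_{i-1}=0$, then
$k_{i-2}=k_i=1$, so $0>S_i\geq c_2+c_{d-2}k_{i-d+2}$ and $k_{i-d+2}=0$. The
periodic set $\{i;\ k_i=0\}$ is therefore mapped into itself, hence onto
itself, by $i\mapsto i-(d-3)$. Under the hypothesis of the claim we obtain
$k_{n-d+2}=k_{n-1}=1$, and $S_n\geq c_1+c_{d-2}>0$.
\end{proof}

\begin{lemma}
For large $M$, the number $\beta$ has a negative conjugate $-\rho$ and a
conjugate of modulus less than $\rho$.
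\end{lemma}

\begin{proof}
If $d$ is odd, then $P(-1)<0$ and $P(0)<0$, while $P(-2/M)\to1$ as
$M\to\infty$. So $P$ has two distinct negative roots.

If $d$ is even, \eqref{eq:values} provides a root $-\rho\in(-1,0)$. It
satisfies $(a+\rho)\rho^{d-1}=1+\rho^{d-3}$. Hence $\rho\to0$ and
$\beta\rho^{d-3}>\frac{a-1}{a+1}\rho^{-2}\to\infty$ as $M\to\infty$. For large
$M$ it follows that
\[
\beta\rho^{d-1}=\frac{\beta+\beta\rho^{d-3}}{a+\rho}>1.
\]
The moduli of the $d-1$ conjugates other than $\beta$ have product
$1/\beta<\rho^{d-1}$, so one of them is less than $\rho$.
\end{proof}

\section{Perspectives}

The equation $\gamma(\beta)=1$ is now solved for all Pisot numbers. The
equation $\gamma(\beta)=0$ is solved only in degree two and, by~\cite{AFSS10},
for cubic units. Theorem~\ref{thm:F} shows that (F) is not the right condition
for units of higher degree, but we have no necessary and sufficient condition
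to offer in its place. For non-units, the cubic case is already open.

The arithmetic nature of $\gamma(\beta)$, a question raised in~\cite{ABBS08},
is not decided here. Proposition~\ref{prop:high} excludes the value $1$ for
totally real cubic units, but we do not know whether $\gamma(\beta)$ can be a
rational number in $(0,1)$ for such a base.

\begin{thebibliography}{ABBPT05}

\bibitem[ABBPT05]{ABBPT05}
S.~Akiyama, T.~Borb\'ely, H.~Brunotte, A.~Peth\H{o}, and J.~M. Thuswaldner.
Generalized radix representations and dynamical systems I.
\emph{Acta Math. Hungar.}, 108:207--238, 2005.

\bibitem[ABBS08]{ABBS08}
S.~Akiyama, G.~Barat, V.~Berth\'e, and A.~Siegel.
Boundary of central tiles associated with Pisot beta-numeration and purely
periodic expansions. \emph{Monatsh. Math.}, 155:377--419, 2008.

\bibitem[AFSS10]{AFSS10}
B.~Adamczewski, C.~Frougny, A.~Siegel, and W.~Steiner.
Rational numbers with purely periodic $\beta$-expansion.
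\emph{Bull. London Math. Soc.}, 42:538--552, 2010.

\bibitem[Aki98]{Aki98}
S.~Akiyama. Pisot numbers and greedy algorithm.
In \emph{Number theory (Eger, 1996)}, pages 9--21. de Gruyter, Berlin, 1998.

\bibitem[Bar18]{Bar18}
M.~Barge. The Pisot conjecture for $\beta$-substitutions.
\emph{Ergodic Theory Dynam. Systems}, 38:447--472, 2018.

\bibitem[Ber77]{Ber77}
A.~Bertrand. D\'eveloppements en base de Pisot et r\'epartition modulo $1$.
\emph{C. R. Acad. Sci. Paris S\'er. A-B}, 285:A419--A421, 1977.

\bibitem[Bow78]{Bow78}
R.~Bowen. Markov partitions are not smooth.
\emph{Proc. Amer. Math. Soc.}, 71:130--132, 1978.

\bibitem[BS07]{BS07}
V.~Berth\'e and A.~Siegel. Purely periodic $\beta$-expansions in the Pisot
non-unit case. \emph{J. Number Theory}, 127:153--172, 2007.

\bibitem[FS92]{FS92}
C.~Frougny and B.~Solomyak. Finite beta-expansions.
\emph{Ergodic Theory Dynam. Systems}, 12:713--723, 1992.

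\bibitem[HS18]{HS18}
T.~Hejda and W.~Steiner. Beta-expansions of rational numbers in quadratic Pisot
bases. \emph{Acta Arith.}, 183:35--51, 2018. Numbering as in arXiv:1411.2419.

\bibitem[IR05]{IR05}
S.~Ito and H.~Rao. Purely periodic $\beta$-expansions with Pisot unit base.
\emph{Proc. Amer. Math. Soc.}, 133:953--964, 2005.

\bibitem[MS14]{MS14}
M.~Minervino and W.~Steiner. Tilings for Pisot beta numeration.
\emph{Indag. Math.}, 25:745--773, 2014. Numbering as in arXiv:1310.1277.

\bibitem[Sch80]{Sch80}
K.~Schmidt. On periodic expansions of Pisot numbers and Salem numbers.
\emph{Bull. London Math. Soc.}, 12:269--278, 1980.

\bibitem[Smy75]{Smy75}
C.~J. Smyth. The conjugates of algebraic integers.
\emph{Amer. Math. Monthly}, 82:86, 1975.

\end{thebibliography}

\end{document}
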